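\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thrm]{Example}
\def\frg{\mathfrak g}
\def\frh{\mathfrak h}
\def\frl{\mathfrak l}
\def\frs{\mathfrak s}
\def\su{\mathfrak{su}}
\def\so{\mathfrak{so}}
\def\syp{\mathfrak{sp}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cyc{\mathfrak S}
\def\hn{\hat\nabla}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Berger list for the Bismut connection]{A Berger list for the Bismut connection of compact balanced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bismut holonomy of compact conformally balanced manifolds of arbitrary dimension. If the holonomy algebra is semisimple and its Casimir operator is at most $1/4$, then the manifold is finitely covered by a 2-step nilmanifold with an abelian complex structure. The same method gives an analogue of Berger's list: with finitely many exceptions, the irreducible holonomy groups contained in SU($n$) belong to a few explicit families. For simple groups exactly eight infinite series remain.
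\end{abstract}

\maketitle

\section{Introduction}

\noindent A Hermitian manifold $(M,J,g)$ of complex dimension $n$ carries exactly one connection $\nabla$ which preserves $J$ and $g$ and whose torsion $T$ is a 3-form, the Bismut connection \cite{Bis}. The metric is \emph{balanced} if its Lee form vanishes, and \emph{conformally balanced} if the Lee form is exact. We write ${\rm Hol}(\nabla)$ for the restricted holonomy group. Compact conformally balanced manifolds with ${\rm Hol}(\nabla)\subset{\rm SU}(n)$ take the place of Calabi-Yau manifolds in the Strominger system \cite{Str}. They include all nilmanifolds with an invariant balanced Hermitian structure \cite{FPS}.

For K\"ahler metrics the possible holonomy groups are given by Berger's theorem \cite{Ber}. With torsion, Ugarte and Villacampa \cite{UV} proved that the holonomy of an invariant balanced structure on a 6-dimensional nilmanifold is smaller than SU(3) precisely when $J$ is abelian, that is, $[JX,JY]=[X,Y]$. Abelian complex structures reduce the holonomy in higher dimensions too \cite{AV}. Outside the invariant setting, the structure results that we know of need a differential condition on the torsion or the curvature. They concern flat connections \cite{WYZ}, parallel torsion \cite{CS,BP,Ni} and closed torsion \cite{Ste}. The Berger type theorems of \cite{Nagy,OR} deal with the algebra generated by the torsion, which need not be contained in the holonomy algebra. The difficulty is that $\nabla T$ enters the first Bianchi identity, so Berger's criterion does not apply.

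In this paper we obtain a Berger list for compact conformally balanced manifolds with ${\rm Hol}(\nabla)\subset{\rm SU}(n)$, with no symmetry assumption and no further condition on $T$. We also show that the link between small holonomy and abelian complex structures found in \cite{UV} persists in this generality.

Section~\ref{algebra} is algebraic. Let $\frh\subset\su(n)$ be semisimple and let $C$ be its Casimir operator on $\C^n$ with respect to the trace form. If $\frh$ is irreducible, then $C=\dim\frh/n$. We introduce two inequalities (A) and (B), both of which hold when $C\le 1/4$, and in Proposition~\ref{list} we locate the irreducible representations for which they can fail. In Section~\ref{torsion} an integral formula shows that, if the holonomy algebra $\frh$ satisfies (A), then $T$ lies in the ideal of the exterior algebra generated by $\frh$.

The main results are in Section~\ref{holonomy}. Under (B) the Bianchi identities become a Riccati system, whose bounded solutions we determine. Theorem~\ref{rigid} states that \emph{if the holonomy algebra is semisimple and satisfies {\rm (A)} and {\rm (B)}, for instance if $C\le1/4$, then $M$ is finitely covered by a 2-step nilmanifold with an abelian complex structure and an invariant metric}. Theorem~\ref{berger} gives the resulting list of irreducible holonomy groups, together with the bound $n<4\dim{\rm Hol}(\nabla)$, which holds in every dimension. Theorem~\ref{simple} sharpens the list for simple groups: \emph{for large $n$, a simple irreducible holonomy group is one of}
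$$
\begin{gathered}
{\rm SU}(n),\qquad {\rm SO}(n),\qquad {\rm Sp}(n/2),\qquad {\rm SU}(m)\ \text{on }\Lambda^2\C^m\text{ or }S^2\C^m,\\
{\rm Ad\,SU}(m),\qquad {\rm Ad\,SO}(m),\qquad {\rm Ad\,Sp}(m),
\end{gathered}
$$
\emph{and all of these occur, except possibly $S^2\C^m$ with $m$ odd}. Like Berger's original list, ours is only a necessary condition for non-simple groups, and we do not work out the finitely many exceptions. Section~\ref{appl} gives consequences for nilmanifolds and for the Strominger system.

\section{Unitary representations and the Bianchi identity}\label{algebra}

\noindent Let $V=\C^n$ and let $(W,g,J)$ be the underlying Euclidean space. We identify vectors with 1-forms, and $\so(W)$ with $\Lambda^2W$ by $a(X,Y)=g(aX,Y)$. Exterior monomials in an orthonormal basis are orthonormal, so $\la a,a'\ra=-\frac12\tr_W(aa')$. On $\mathfrak u(n)$ this is the trace form $-\tr_V(aa')$. Sums over $e,X,Y,Z,U$ run through an orthonormal basis of $W$, and $\cyc$ is the cyclic sum over $X,Y,Z$. For 2-forms one has
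\begin{equation}\label{wedge}
\la\alpha\wedge\beta,\gamma\wedge\delta\ra=\la\alpha,\gamma\ra\la\beta,\delta\ra+\la\alpha,\delta\ra\la\beta,\gamma\ra+\la\alpha,\gamma\beta\delta+\delta\beta\gamma\ra .
\end{equation}

Let $\frh\subset\su(n)$ be semisimple, possibly zero, with simple ideals $\frh_k$. Let $\{a_i\}$ be a union of orthonormal bases of the $\frh_k$. We denote by $X\diamond Y$ the projection of $X\wedge Y$ to $\frh$, so that $\la X\diamond Y,a\ra=g(aX,Y)$ for $a\in\frh$. Put $C_k=-\sum_{a_i\in\frh_k}a_i^2$ and $C=\sum C_k$, and let $2\delta_k>0$ be the value of the Casimir operator of $\frh_k$ on its adjoint representation. Expanding $\sum[a_i,[a_i,a]]$ gives
\begin{equation}\label{aaa}
\sum_{a_i\in\frh_k}a_i\,a\,a_i=
\begin{cases}(\delta_k-C_k)\,a,& a\in\frh_k,\\ -C_k\,a,& a\in\frh_l,\ l\ne k.\end{cases}
\end{equation}
Set $t_k=1/(1+\delta_k)$, and write $t_i=t_k$ when $a_i\in\frh_k$. We define symmetric operators $E$ on $W$, $L$ on $\Lambda^2W$ and $K$ on $W\otimes\frh$ by
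$$
E=1-\sum_kt_kC_k,\qquad L\alpha=\sum_it_i\,a_i\alpha a_i,\qquad \la K\xi,\xi\ra=\sum_{i,j}g(a_jb_i,a_ib_j),
$$
where $\xi=\sum b_i\otimes a_i$. We also regard $\xi$ as the $\frh$-valued 1-form $\xi_X=\sum g(b_i,X)a_i$. Then
\begin{equation}\label{K}
\la\xi,\xi'\ra=\tfrac12\sum\xi_Y(Z,U)\,\xi'_Y(Z,U),\qquad \la K\xi,\xi'\ra=\sum\xi_Y(Z,U)\,\xi'_Z(Y,U).
\end{equation}
Let $\varepsilon$ be the least eigenvalue of $E$ and let $\ell$ be the least non-negative upper bound of $L$. Our two conditions are
$$
{\rm (A)}\quad 3\ell<\varepsilon,\qquad\qquad {\rm (B)}\quad -1<K<\tfrac12 .
$$

Write $w(\xi)=\sum a_ib_i$ and $\Omega=-\sum a_i\otimes\ad a_i$. Commuting $a_i$ and $a_j$ in the definition of $K$ gives
\begin{equation}\label{KO}
\la K\xi,\xi\ra=|w(\xi)|^2+\la\Omega\xi,\xi\ra .
\end{equation}
On $W\otimes\frh_k$, the operator $2\Omega+C_k+2\delta_k$ is the Casimir operator of $\frh_k$. Recall also that on the tensor product of two irreducible $\frh_k$-modules with highest weights $\lambda,\lambda'$, the largest eigenvalue of $-\sum a_i\otimes a_i$ is $(\lambda,\lambda')$.

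\begin{lemma}\label{estimates}
\begin{enumerate}[{\rm (i)}]
\item $\|K\|\le\min(1,\|C\|)$ and $\ell\le1-\varepsilon$. If $C\le1/4$, then {\rm (A)} and {\rm (B)} hold.
\item Let $V$ be irreducible, with highest weight $\lambda_k$ for $\frh_k$. Then $C=\dim\frh/n$ and $\ell\le\sum t_k|\lambda_k|^2$. If moreover $K\le1/2$, then $\varepsilon\ge1/(1+2C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Cauchy-Schwarz inequality, $|\la K\xi,\xi\ra|\le\sum|a_jb_i|^2=\sum g(Cb_i,b_i)$, and likewise $\ell\le\|\sum t_kC_k\|=1-\varepsilon$. Under the isometric inclusion $W\otimes\frh=V\otimes_\C\frh_\C\subset V\otimes V\otimes V^*$, the operator $K$ is the compression of the exchange of the two factors $V$. Hence $\|K\|\le1$. If $C\le1/4$, then $\varepsilon>3/4$ because $t_k<1$, and both conditions follow.

(ii) The value of $C$ is found by taking the trace. The bound for $\ell$ holds because $L$ is the restriction of $-\sum t_ia_i\otimes a_i$. For the last assertion take $b_i=t_ia_iv$ with $|v|=1$, and put $p=1-\varepsilon=\sum t_kC_k$. The component of $\xi$ in $W\otimes\frh_k$ lies in a copy of $W$, on which $\Omega=-\delta_k$. Thus $|\xi|^2=\sum t_k^2C_k\ge p^2/C$, and \eqref{KO} gives
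$$
p-p^2=|\xi|^2-\la K\xi,\xi\ra\ge\tfrac12|\xi|^2\ge p^2/(2C).
$$
This is the required inequality.
\end{proof}

By \eqref{K} we have $\sum\xi_X(Y,Z)\,\cyc\,\xi_X(Y,Z)=2\la(1-K)\xi,\xi\ra$. Therefore
\begin{equation}\label{inj}
\text{if $K<1$, the map }\ \xi\longmapsto\cyc\,\xi_X(Y,Z)=\Big(\sum b_i\wedge a_i\Big)(X,Y,Z)\ \text{ is injective.}
\end{equation}

The next lemma replaces Berger's criterion. For $R\in W\otimes W\otimes\frh$ we write $R(X,Y;Z,U)=g(R(X,Y)Z,U)$, and we let $K$ act on the last two factors of the tensor product.

\begin{lemma}\label{bianchi}
Suppose that $-1<K\le1/2$. Let $R\in\Lambda^2W\otimes\frh$ and $\Phi\in W\otimes W\otimes\frh$ satisfy
\begin{equation}\label{tableau}
\cyc\,R(X,Y;Z,U)=\cyc\,\Phi(Z,U;X,Y).
\end{equation}
Then there are $s\in{\rm End}(\frh)$ and $R_0\in\frh^\perp\otimes\frh\subset\Lambda^2W\otimes\frh$, with $KR_0=\frac12R_0$, such that
$$
R(X,Y)=s(X\diamond Y)+R_0(X,Y),\qquad \Phi(X,Y)=s^*(X\diamond Y)-R_0(X,Y).
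$$
In particular $R_0=0$ if {\rm (B)} holds.
\end{lemma}

\begin{proof}
For every $s$, the pair $s(X\diamond Y)$, $s^*(X\diamond Y)$ solves \eqref{tableau}. After subtracting such a pair we may assume $R\in\frh^\perp\otimes\frh$, so that $\sum R(X,Y;Z,U)\Phi(Z,U;X,Y)=0$. The tensor $G(X,Y,Z,U)=R(X,Y;Z,U)-\Phi(Z,U;X,Y)$ has zero cyclic sum. Writing $\Phi^t(X,Y)=\Phi(Y,X)$ and using \eqref{K}, we get
\begin{align*}
0&=\tfrac12\sum G(X,Y,Z,U)^2+\sum G(X,Y,Z,U)\,G(Y,Z,X,U)\\
&=|R|^2+|\Phi|^2-\la KR,R\ra-\la K\Phi^t,\Phi^t\ra+2\la KR,\Phi\ra .
\end{align*}
Let $\Phi_\pm=\frac12(\Phi\pm\Phi^t)$. The last expression equals
$$
\la(\tfrac12-K)(R-\Phi_-),R-\Phi_-\ra+\tfrac12|R+\Phi_-+2K\Phi_+|^2+\la(1+K)(1-2K)\Phi_+,\Phi_+\ra .
$$
The three terms are non-negative, so they vanish. The third gives $2K\Phi_+=\Phi_+$, and then the second gives $R+\Phi_-=-\Phi_+$. One side is skew and the other is symmetric, so $\Phi_+=0$ and $\Phi=-R$. The first term now gives $KR=\frac12R$.
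\end{proof}

Two series with $R_0\neq0$ will be needed. They are the complexified isotropy representations of the symmetric spaces ${\rm SU}(m)/{\rm SO}(m)$ and ${\rm SU}(2m)/{\rm Sp}(m)$.

\begin{lemma}\label{border}
Let $(\frh,V)$ be $(\so(m),S^2_0\C^m)$ or $(\syp(m),\Lambda^2_0\C^{2m})$, with $m$ large. Then {\rm (A)} holds and $-1<K\le1/2$. In Lemma~\ref{bianchi} one has $R_0(X,Y)=uX\diamond Y$, where $u\in{\rm End}(W)$ is symmetric, commutes with $\frh$ and anticommutes with $J$.
\end{lemma}

\begin{proof}
The pair $(C,2\delta)$ equals $(\frac m{m+2},\frac{m-2}{m+2})$ in the first case and $(\frac m{m-1},\frac{m+1}{m-1})$ in the second. By \eqref{KO}, $K=C-\delta=1/2$ on the copy of $W$ formed by the 1-forms $Y\mapsto v\diamond Y$. Its orthogonal complement is $\ker w$, where $K=\Omega$.

The highest weights of $V$ and $\frh_\C$ have squared length $O(1/m)$, so the largest eigenvalue of $\Omega$ is $O(1/m)$. The module $V\otimes\frh_\C$ has no trivial summand. The least non-zero Casimir eigenvalue is that of the defining representation, and it tends to $1/2$. Hence $\Omega\ge-\frac34-o(1)$. This proves the bounds on $K$, and (A) follows from Lemma~\ref{estimates}~(ii).

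It also follows that $R_0(X,Y)=uX\diamond Y$ for some $u\in{\rm End}(W)$. Since $R_0$ is skew, $au=u^ta$ for all $a\in\frh$, and so $\sum a_iua_i=-Cu^t$. The skew part $u'$ of $u$ thus satisfies $\sum a_iu'a_i=Cu'$. The eigenvalues of this operator are at most $|\lambda|^2<C$, so $u'=0$ and $u$ commutes with $\frh$. Now $W=\mathfrak p\otimes\R^2$ with $\mathfrak p$ absolutely irreducible, so $u$ is a symmetric $2\times2$ matrix. It is trace-free because $R_0\perp\frh\otimes\frh$, and therefore it anticommutes with $J$.
\end{proof}

\subsection{Irreducible representations}
Call a pair $(\frh,\C^m)$ \emph{standard} if $\frh$ is $\su(m)$, $\so(m)$ or $\syp(m/2)$. Call a pair \emph{quadratic} if it is given by a non-trivial irreducible summand of $V_0\otimes V_0$ or $V_0\otimes V_0^*$, with $V_0$ standard. Pairs are considered up to conjugacy of the subalgebra $\frh\subset\su(n)$. We use three known facts about irreducible representations $V$ of simple algebras $\frh$.

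\begin{enumerate}[(F1)]
\item If $V$ is not standard, then $\dim\frh<3\dim V$. This is read from the table of the representations with $\dim V<\dim\frh$ in \cite{AVE}. The largest ratio is $78/27$.
\item For each $c$, only finitely many pairs with $\dim V\le c\dim\frh$ are neither standard nor quadratic. Indeed, by Weyl's dimension formula, the other representations of a classical algebra of rank $r$ have dimension at least a fixed multiple of $r^3$ (see also \cite{Lu}).
\item The squared length $\nu(V)$ of the highest weight, for the trace form of $V$, is at most $\min(1,\dim\frh/\dim V)$, and it is $O(1/r)$ for quadratic $V$. Hence $\nu(V)\to0$ when $V$ is not standard and $\dim V\to\infty$.
\end{enumerate}

\begin{prop}\label{list}
With finitely many exceptions, an irreducible $\frh\subset\su(V)$ which violates {\rm (A)} or {\rm (B)} is of one of the following types:
\begin{enumerate}[{\rm (I)}]
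\item $V$ is standard, quadratic, or the outer tensor product of two standard representations;
\item $\frh=\su(2)\oplus\frh'$ and $V=\C^2\otimes V'$, with $(\frh',V')$ of type {\rm (I)};
\item $\frh=\frh_1\oplus\frh'$ and $V=V_1\otimes V'$, with $(\frh_1,V_1)$ standard and $\dim V'\le15$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. Write $V=\bigotimes V_k$, with $n_k=\dim V_k$ and $m=n_1\ge n_2\ge\cdots$. Put $V=V_1\otimes V'$, $\frh=\frh_1\oplus\frh'$ and $d=\dim V'$. By Lemma~\ref{estimates}, $n<4\dim\frh<4\sum n_k^2$. This forces $m\to\infty$, and by (F2) we may assume $d\ge2$. Since $\sum_{k\ge2}n_k\le d$, we have
\begin{equation}\label{Cl}
C\le C_1+1,\qquad \ell\le\sum_kt_k\,\nu(V_k)\frac{n_k}n\le\frac{t_1\nu(V_1)}d+\frac1m .
\end{equation}

Write $K$ in blocks according to $\frh=\frh_1\oplus\frh'$. By Lemma~\ref{estimates}~(i) and rescaling, the diagonal blocks have norms at most $\kappa/d$ and $1/m$, where $\kappa=\min(1,\dim\frh_1/m)$. The off-diagonal block comes only from the term $|w|^2$ in \eqref{KO}, so its squared norm is at most $C_1(C-C_1)$. Thus $\|K\|<1/2$, and (B) holds, as soon as
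\begin{equation}\label{blocks}
\Big(\frac12-\frac\kappa d\Big)\Big(\frac12-\frac1m\Big)>\frac{\dim\frh_1}{m^2}\cdot\frac{\dim\frh'}{d^2}.
\end{equation}
In that case $\varepsilon\ge1/(3+2C_1)$. Passing to a subsequence, we are in one of two cases.

\emph{$V_1$ is not standard.} The right side of \eqref{blocks} tends to zero by (F1). If $d\ge3$, then $\kappa/d\le1/3$. If $d=2$, then $V_1$ is not quadratic and $\kappa\to0$ by (F2). So \eqref{blocks} eventually holds. Moreover $C_1\le3$, and $\ell\to0$ by \eqref{Cl} and (F3). So (A) eventually holds as well, a contradiction.

\emph{$V_1$ is standard.} Then $d\ge16$, and $V'$ is neither standard nor the product of $\C^2$ with a standard representation. If $V'$ is a product of two factors of dimensions $d_1,d_2\ge3$, then $\dim\frh'/d^2\le d_1^{-2}+d_2^{-2}\le3/16$. Otherwise $V'$ is a non-standard representation of a simple algebra, or the product of one with $\C^2$, and (F1) gives $\dim\frh'/d^2\le3/d\le3/16$. The left side of \eqref{blocks} is at least $7/32-o(1)$, so \eqref{blocks} eventually holds. Finally $C_1\le m/d$, and the ratio $\delta_1/C_1$ is $\frac{m^2}{m^2-1}$, $\frac{m-2}{m-1}$ or $\frac{m+2}{m+1}$. Hence $(3+2C_1)t_1\le3$ for large $m$, and \eqref{Cl} gives $\ell/\varepsilon\le5/d+3/m<1/3$. This is again a contradiction.
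\end{proof}

\section{The torsion of a conformally balanced metric}\label{torsion}

\noindent From now on $(M,J,g)$ is a compact connected conformally balanced manifold whose Bismut holonomy algebra $\frh$ is semisimple. We view $\frh$ as a parallel subbundle of $\Lambda^2TM$ and apply Section~\ref{algebra} to each tangent space $W$. The operators $E$, $L$ and $K$ depend only on $\frh$, $g$ and $J$, so they are globally defined and parallel.

The torsion $T$ has type $(2,1)+(1,2)$. We write $T_v$ for its contraction with a vector $v$, and we define a vector field $z$ by $g(z,v)=\la T_v,J\ra$. Up to sign, $Jz$ is dual to the Lee form \cite{IP}. Hence
$$
Jz={\rm grad}\,f
$$
for a smooth function $f$ on $M$. We recall the Bianchi identities of a linear connection with torsion \cite[III.5]{KN}:
\begin{gather}
\cyc\,R(X,Y)Z=\cyc\,\big((\nabla_ZT)(X,Y)+T(T(X,Y),Z)\big),\label{B1}\\
\cyc\,\big((\nabla_ZR)(X,Y)+R(T(X,Y),Z)\big)=0.\label{B2}
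\end{gather}

Contracting curvature identities with the square of the fundamental form is the classical source of vanishing theorems for $\nabla$ \cite{IP}. We correct that 4-form by means of the 4-form $\sum a_i\wedge a_i$, which appears in Kostant's work \cite{Ko}, so that the curvature drops out entirely.

\begin{prop}\label{bochner}
If $\frh$ satisfies {\rm (A)}, then $T\in W\wedge\frh$ at every point of $M$.
\end{prop}

\begin{proof}
Consider the parallel 4-form
$$
\Pi=J\wedge JE+\sum t_i\,a_i\wedge a_i ,
$$
where $J$ and $JE$ are regarded as 2-forms. Both commute with $\frh=[\frh,\frh]$, so they are orthogonal to $\frh$. For $a\in\frh_k$, formula \eqref{aaa} gives $t_ka+La=Ea$. By \eqref{wedge},
\begin{equation}\label{kill}
\la\alpha\wedge a,\Pi\ra=-2\la\alpha,Ea\ra+2\la\alpha,t_ka+La\ra=0
\end{equation}
for every 2-form $\alpha$. For 3-forms put $B(S,S')=\sum_e\la S_e\wedge S'_e,\Pi\ra$. The curvature of $\nabla$ takes values in $\frh$. Contracting \eqref{B1} with $\Pi$ and using \eqref{kill}, we therefore get
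\begin{equation}\label{contracted}
3\sum_e\la e\wedge\nabla_eT,\Pi\ra+2B(T,T)=0.
\end{equation}

Write $T=T'+S$, with $T'=\sum b_i\wedge a_i$ and $S\perp W\wedge\frh$. Then $S_v\perp\frh$ for all $v$, and $S$ has type $(2,1)+(1,2)$ because $T$ and $T'$ do. Define vector fields $x,y,\zeta$ by
$$
g(x,v)=\la S_v,J\ra,\qquad g(y,v)=\la S_v,JE\ra,\qquad \zeta=y+Ex,
$$
and put $w=\sum a_ib_i$. From $(b\wedge a)_v=g(b,v)\,a-b\wedge av$ we obtain
\begin{equation}\label{lee}
z=x+Jw .
\end{equation}
Modulo $W\wedge\frh$, the contraction of $\Pi$ with $v$ is $(Jv)\wedge JE+(JEv)\wedge J$. Together with \eqref{kill}, this gives
\begin{equation}\label{zeta}
\la v\wedge T,\Pi\ra=\la v\wedge S,\Pi\ra=g(Jv,\zeta).
\end{equation}
In particular the sum in \eqref{contracted} equals $-{\rm div}(J\zeta)$.

We now compute $B(T,T)$. An element $a\in\frh$ acts on a form $S'$ by $a\cdot S'=\sum_e ae\wedge S'_e$, and it annihilates $\Pi$. Using \eqref{kill} again,
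$$
B(b\wedge a,S')=-\la b\wedge(a\cdot S'),\Pi\ra=\la ab\wedge S',\Pi\ra .
$$
Hence $B(T',T')=0$, and $B(T',S)=g(Jw,\zeta)$ by \eqref{zeta}. By \eqref{wedge}, $B(S,S)=2g(x,y)+2Q(S)$, where
$$
Q(S)=\sum_e\big\la S_e,\ \tfrac12(JS_eJE+JES_eJ)+LS_e\big\ra .
$$
With \eqref{lee} we arrive at
$$
\tfrac12B(T,T)=Q(S)-g(x,Ex)+df(J\zeta).
$$
Insert this in \eqref{contracted} and multiply by $e^{-4f/3}$. The terms containing $\zeta$ combine into $-3\,{\rm div}(e^{-4f/3}J\zeta)$, so
\begin{equation}\label{integral}
\int_Me^{-4f/3}\big(Q(S)-g(x,Ex)\big)\,d{\rm vol}=0 .
\end{equation}

It remains to estimate $Q$. Take a unitary basis $\omega^p$ of $(1,0)$-forms which diagonalizes $E$, with eigenvalues $E_p$. The operator $\alpha\mapsto\frac12(J\alpha JE+JE\alpha J)$ multiplies $\omega^{pq}$ by $\frac12(E_p+E_q)$ and $\omega^{p\bar r}$ by $-\frac12(E_p+E_r)$. Adding over the three pairs of indices, the component of $S$ along $\omega^{pq\bar r}$ receives the weight $-E_r$, and so does its conjugate. Since $\sum|S_e|^2=3|S|^2$, we get $Q(S)\le(3\ell-\varepsilon)|S|^2$. Condition (A) also gives $E>0$, so \eqref{integral} implies $S=0$.
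\end{proof}

\section{Holonomy of the Bismut connection}\label{holonomy}

\noindent Suppose that $\frh$ satisfies (A) and $-1<K\le1/2$. By Proposition~\ref{bochner} and \eqref{inj}, there is a unique $\frh$-valued 1-form $\xi$ on $M$ with $T(X,Y,Z)=\cyc\,\xi_X(Y,Z)$. Let $b\colon\frh\to TM$ be its adjoint, so that $b(a_i)=b_i$. The connection
$$
\hn=\nabla-\xi
$$
preserves $g$, $J$ and $\frh$. Its curvature $\hat R$ takes values in $\frh$, and its torsion is given by
$$
g(\hat T(X,Y),U)=\xi_U(X,Y),\qquad\text{that is,}\qquad\hat T(X,Y)=b(X\diamond Y).
$$
We have $g(\hat T(\hat T(X,Y),Z),U)=-\xi_{\xi_UZ}(X,Y)$. Hence the first Bianchi identity of $\hn$ is exactly \eqref{tableau} for $\hat R$ and
$$
\Phi(Z,U)=(\hn_Z\xi)_U-\xi_{\xi_UZ}\in\frh .
$$
Let $s$ and $R_0$ be the smooth tensors provided by Lemma~\ref{bianchi}.

\begin{lemma}\label{riccati}
Suppose that $R_0(X,Y)=uX\diamond Y$, where $u$ is symmetric, commutes with $\frh$ and is $\hn$-parallel. For $Z\in TM$ define an endomorphism of $\frh\oplus TM\oplus\frh$ by
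$$
N_Z(\alpha,\beta,\sigma)=(-Z\diamond\beta,\ \sigma Z-\alpha uZ,\ uZ\diamond\beta),
$$
and let $\frl=\{(a,b(a),s(a)):a\in\frh\}$.
\begin{enumerate}[{\rm (i)}]
\item For $a\in\frh$,
\begin{equation}\label{ode}
\begin{aligned}
(\hn_Zb)(a)&=b(Z\diamond b(a))+s(a)Z-auZ,\\
(\hn_Zs)(a)&=s(Z\diamond b(a))+uZ\diamond b(a).
\end{aligned}
\end{equation}
Equivalently, the subbundle $\frl$ is parallel for the connection $\hn-N$.
\item If all eigenvalues of $N_Z$ are real, then $\hn_Zb=0$, $\hn_Zs=0$ and $N_Z\frl\subset\frl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{bianchi} gives $\la\Phi(Z,U),a\ra=g(s(a)Z-auZ,U)$. Also $\la\xi_{\xi_UZ},a\ra=\xi_U(Z,b(a))=g(b(Z\diamond b(a)),U)$. This proves the first equation. Identity \eqref{B2} for $\hn$ says that the cyclic sum of
$$
(\hn_Zs)(a)-s(Z\diamond b(a))-uZ\diamond b(a),\qquad a=X\diamond Y,
$$
vanishes. Applying \eqref{inj} to each component gives the second equation.

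(ii) Let $\gamma$ be the $\hn$-geodesic with $\dot\gamma(0)=Z$. It is defined on all of $\R$, because $\hn$ is metric and $M$ is compact. Trivialize all bundles along $\gamma$ by $\hn$, so that $N_{\dot\gamma}$ is the constant operator $N_Z$. Define linear maps $\alpha(t),\beta(t),\sigma(t)$ on $\frh$ by
$$
(\alpha(t),\beta(t),\sigma(t))=e^{tN_Z}\circ({\rm Id},b(0),s(0)).
$$
By (i), $\beta=b\alpha$, $\sigma=s\alpha$ and $\dot\alpha=-Z\diamond b\alpha$. By \eqref{lee} with $x=0$, the trace of $a\mapsto Z\diamond b(a)$ is $-g(Z,w)=df(Z)$. Hence
$$
\det\alpha(t)=e^{f(\gamma(0))-f(\gamma(t))},
$$
which is bounded.

The entries of $\alpha,\beta,\sigma$ lie in the algebra spanned by the functions $t^je^{ct}$ with $c\in\R$. An element of this algebra which is bounded on $\R$ is constant. So $\det\alpha=1$, and the entries of $b=\beta\alpha^{-1}$ and $s=\sigma\alpha^{-1}$ lie in the same algebra. They are bounded because $M$ is compact, so they are constant. Thus $e^{tN_Z}$ preserves $\frl$.
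\end{proof}

\begin{thrm}\label{rigid}
Let $(M,J,g)$ be a compact connected conformally balanced manifold. Suppose that the holonomy algebra of the Bismut connection is semisimple and satisfies {\rm (A)} and {\rm (B)}, which is the case if its Casimir operator is at most $1/4$. Then a finite cover of $(M,J,g)$ is a nilmanifold of step at most two, with an abelian complex structure and an invariant balanced metric. Moreover, ${\rm Hol}(\nabla)$ fixes a non-zero vector.
\end{thrm}

\begin{proof}
By (B) we can apply Lemma~\ref{riccati} with $u=0$. Every $N_Z$ is then nilpotent, so $b$ and $s$ are $\hn$-parallel, and \eqref{ode} becomes
\begin{equation}\label{const}
b(Z\diamond b(a))=-s(a)Z,\qquad s(Z\diamond b(a))=0 .
\end{equation}
We claim that $s=0$. Let $W_0$ be the image of $b$. By the first equation $s(a)\in\Lambda^2W_0$, and then the second gives $s\circ s=0$. The first equation can also be written
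$$
s(a)(Z,U)=-\xi_U(Z,b(a)).
$$
Its left side is skew in $Z,U$. So $\xi_U(Z,Y)$ is totally skew on $W_0$, and $s(a)$ is the restriction of the 2-form $\xi_{b(a)}$ to $W_0$. It follows that
$$
\la s(a),s(a')\ra=\la\xi_{b(a)},s(a')\ra=g\big(b(a),b(s(a'))\big).
$$
Taking $a=s(a')$ gives $b\circ s=0$. Taking $a=a'$ then gives $s=0$.

Thus $\hn$ is flat and complete, and its torsion is parallel. The universal cover of $M$ is therefore a Lie group $G$ whose left-invariant tensors are the $\hn$-parallel ones, with bracket $[X,Y]=-b(X\diamond Y)$. By \eqref{const}, $W_0$ is central, so $G$ is nilpotent of step at most two. The tensors $g$ and $J$ are left-invariant, and $J$ is abelian because $JX\diamond JY=X\diamond Y$. Equation \eqref{const} also says that every $\xi_U$ annihilates $W_0$. Hence $w=\sum_e\xi_ee=0$ and $g$ is balanced. The left-invariant fields in $W_0$ are $\nabla$-parallel, and if $W_0=0$ then $\nabla=\hn$ is flat. In both cases ${\rm Hol}(\nabla)$ fixes a non-zero vector.

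The deck group $\Gamma$ preserves $\hn$ and $g$. So it is a discrete cocompact subgroup of $G\rtimes A$, where $A$ is the compact group of orthogonal automorphisms of $G$. By Auslander's generalization of the Bieberbach theorem \cite{Aus}, $\Gamma\cap G$ is a lattice in $G$ and has finite index in $\Gamma$.
\end{proof}

\begin{exm}
Let $\frh=\su(2)$ act on $\C^{2d}\oplus\C^2$ as $d$ copies of its defining representation on the first summand, and trivially on the second. Choose orthonormal vectors $b_1,b_2,b_3$ in the second summand and put $[X,Y]=-\sum a_i(X,Y)b_i$. This is the product of a quaternionic Heisenberg algebra and $\R$. The associated nilmanifolds are balanced, with $\nabla_{b_i}=a_i$ on invariant fields and holonomy algebra $\frh$. Here $\|C\|=3/(2d)$. For $d\ge6$, Theorem~\ref{rigid} shows that every compact conformally balanced manifold with this holonomy representation is finitely covered by a nilmanifold.
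\end{exm}

An irreducible subalgebra of $\su(n)$ is semisimple and fixes no vector. From Theorem~\ref{rigid}, Lemma~\ref{estimates} and Proposition~\ref{list} we therefore obtain:

\begin{thrm}\label{berger}
Let $M$ be a compact connected conformally balanced manifold of complex dimension $n\ge2$, and suppose that ${\rm Hol}(\nabla)\subset{\rm SU}(n)$ acts irreducibly on $\C^n$. Then the holonomy algebra violates {\rm (A)} or {\rm (B)}, and in particular $n<4\dim{\rm Hol}(\nabla)$. Moreover, there is an absolute constant $n_0$ such that for $n\ge n_0$ the holonomy representation is of type {\rm (I)}, {\rm (II)} or {\rm (III)} in Proposition~\ref{list}.
\end{thrm}

\subsection{Simple holonomy groups}
The simple algebras in this list are the standard and the quadratic ones. Two of the quadratic series can be removed.

\begin{prop}\label{exclude}
For large $m$, neither $(\so(m),S^2_0\C^m)$ nor $(\syp(m),\Lambda^2_0\C^{2m})$ is the Bismut holonomy representation of a compact conformally balanced manifold.
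\end{prop}

\begin{proof}
Suppose the contrary. By Lemma~\ref{border} the connection $\hn$ is defined and $R_0(X,Y)=uX\diamond Y$. Locally there is a $\hn$-parallel complex bilinear symmetric form $q$ of unit norm, and $g(u\cdot,\cdot)={\rm Re}(hq)$ for a complex function $h$. Evaluate \eqref{B2} for $\hn$ on three vectors of type $(1,0)$. For such vectors $X\diamond Y=0$, so we get $\partial h\wedge q(a\cdot,\cdot)=0$ for all $a\in\frh$. Since $\frh$ has elements of rank greater than two, $h$ is antiholomorphic. The function $|h|$ is globally defined, so the maximum principle shows that $h$ is locally constant. Thus $\hn u=0$ and Lemma~\ref{riccati} applies. If $u=0$, the proof of Theorem~\ref{rigid} produces a fixed vector, which is impossible.

So $u$ has constant eigenvalues $\pm\mu$, with $\mu>0$. Its eigenspaces $W_\pm$ are copies of the isotropy representation $\mathfrak p$, and $W_+\diamond W_-=0$. Extend the bracket of $\frh$ to $\frs_\pm=\frh\oplus W_\pm$ by
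$$
[a,Z]=aZ,\qquad [Z,Z']=\mp2\mu\,Z\diamond Z'.
$$
Then $\frs_-$ is the compact symmetric Lie algebra $\su(m)$ or $\su(2m)$, and $\frs_+$ is its non-compact dual. Identify $\frh\oplus W\oplus\frh$ with $\frs_+\oplus\frs_-$ by
$$
(\alpha,\beta,\sigma)\longmapsto\big((\sigma-\mu\alpha)+\beta_+,\ (\sigma+\mu\alpha)+\beta_-\big).
$$
Substitution shows that $N_Z=-\ad Z$. The curvature of $\hn-N$ is therefore the adjoint action of $\hat R(X,Y)+\hat T(X,Y)+[X,Y]$, where $\hat R(X,Y)$ is embedded diagonally. This element corresponds to $(a,b(a),s(a))$ with $a=X\diamond Y$. Such elements span $\frl$, and the curvature preserves the parallel subbundle $\frl$. Hence $\frl$ is a subalgebra, of dimension $\dim\frh$.

For $Z\in W_+$ the eigenvalues of $\ad Z$ are real, so $[W_+,\frl]\subset\frl$ by Lemma~\ref{riccati}~(ii). Since $W_+$ generates $\frs_+$, the space $\frl\cap\frs_+$ is an ideal of $\frs_+$ containing $[\frs_+,\frl]$. The algebra $\frs_+$ is simple and $\dim\frl<\dim\frs_+$, so this ideal is zero. Thus $\frl\subset\frs_-$.

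At every point $\frl$ is a graph over the component $\alpha$, so $\frl\cap W_-=0$. Following the geodesic with initial vector $Z\in W_-$ gives $e^{-\ad Z}\frl\cap W_-=0$. The compact group of $\frs_-$ is $\exp(\frh)\exp(W_-)$, and $\frh$ preserves $W_-$. Hence \emph{no non-zero element of $\frl$ is conjugate to an element of $W_-$}.

In the first case every element of $\su(m)$ is conjugate to a diagonal matrix, which lies in $W_-$. This is a contradiction. In the second case $W_-$ contains, up to conjugation, the $(m-1)$-dimensional space of diagonal matrices ${\rm diag}(x,x)\in\su(2m)$. So the compact Lie algebra $\frl$ has rank at most $m$, while its dimension is $m(2m+1)$. A simple factor of rank $r$ has dimension at most $r\max(2r+1,31)$. For $m\ge16$ it follows that $\frl$ is $\so(2m+1)$ or $\syp(m)$. The former does not embed in $\su(2m)$. The latter embeds only in the usual way, and then it contains a conjugate of ${\rm diag}(i,i,-i,-i,0,\dots,0)$, which is conjugate into $W_-$. This is again a contradiction.
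\end{proof}

The remaining non-K\"ahler series are realized on complex-parallelizable manifolds.

\begin{lemma}\label{parallelizable}
Let $G$ be a complex Lie group with a cocompact lattice $\Gamma$ and a left-invariant Hermitian metric. Suppose that the operators $\ad_X$ and $\ad_X^*$, $X\in\frg$, generate a simple complex Lie algebra. Then $\Gamma\backslash G$ is balanced, and its Bismut holonomy algebra is the compact real form of that algebra.
\end{lemma}

\begin{proof}
On left-invariant fields put $\nabla_X=\ad_X-\ad_X^*$. This connection is Hermitian and has torsion $\cyc\,g([X,Y],Z)$, so it is the Bismut connection. We find $\la T_v,J\ra=-\tr\ad_{Jv}$, which vanishes because $G$ is unimodular. The operators $\nabla_X$ generate the compact real form, and the holonomy algebra is an ideal in it \cite[X.4]{KN}. If this ideal were zero, Proposition~\ref{bochner} with $\frh=0$ would give $T=0$. The metric would be K\"ahler and $\frg$ abelian, which is not the case.
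\end{proof}

The brackets below are elements of the skew-symmetric prolongations classified by Galaev \cite{Ga} from Kac's list of graded Lie superalgebras.

\begin{exm}\label{examples}
(i) A complex simple Lie group has cocompact lattices \cite{Bo}. With a metric invariant under a maximal compact subgroup $H$, the holonomy group is ${\rm Ad}\,H$.

(ii) Let $n\ge5$. Choose a real representation of $\su(2)$ on $\R^{n-2}$ without trivial summand. Let $(V_0,q)$ be its complexification and let $a\in\so(V_0)$ be the raising operator, so that $a^*$ is the lowering operator. Extend $q$ to $\frg=\C e_+\oplus V_0\oplus\C e_-$ by a pair of conjugate isotropic vectors with $q(e_+,e_-)=1$. The brackets
$$
[e_-,v]=av,\qquad[v,v']=q(av,v')\,e_+\qquad(v,v'\in V_0)
$$
define a nilpotent Lie algebra with invariant form $q$. It is defined over $\mathbb Q(i)$, so it has lattices. The space $\ad\frg$ is spanned by $a$ and $e_+\wedge aV_0$. Since $aV_0+a^*aV_0=V_0$, the algebra of Lemma~\ref{parallelizable} contains $e_\pm\wedge V_0$ and equals $\so(n,\C)$. The holonomy group is ${\rm SO}(n)$.

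(iii) Let $m\ge3$. Let $\frg$ be the space of skew $m\times m$ matrices with $\eta=E_{11}$, or the space of symmetric matrices with $\eta=E_{12}-E_{21}$, where the $E_{jk}$ are the matrix units. Put $[X,Y]=X\eta Y-Y\eta X$. Then $\ad_X$ is the natural action of $X\eta\in\mathfrak{sl}(m,\C)$, and the matrices $X\eta$ together with their adjoints generate $\mathfrak{sl}(m,\C)$.

In the skew case $\frg$ is nilpotent and defined over $\mathbb Q$. We get a nilmanifold with holonomy ${\rm SU}(m)$ acting on $\Lambda^2\C^m$.

In the symmetric case $\frg$ is the semidirect product of $\mathfrak{sl}(2,\C)$ and a nilpotent ideal. Let $m$ be even and let $\mathbb D$ be a quaternion division algebra over $\mathbb Q(i)$. The skew-Hermitian matrices of size $m/2$ over $\mathbb D$, with the bracket $XE_{11}Y-YE_{11}X$, are a $\mathbb Q(i)$-form of $\frg$. The corresponding algebraic group has the anisotropic Levi factor ${\rm SL}_1(\mathbb D)$, so its arithmetic subgroups are cocompact \cite{BH}. We get holonomy ${\rm SU}(m)$ acting on $S^2\C^m$.
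\end{exm}

The groups ${\rm SU}(n)$ and ${\rm Sp}(n/2)$ already occur for K\"ahler metrics \cite{Bea}. Combining this with Theorem~\ref{berger}, Proposition~\ref{exclude} and Example~\ref{examples}, we obtain:

\begin{thrm}\label{simple}
There is an absolute constant $n_1$ with the following property. If the Bismut holonomy algebra of a compact connected conformally balanced manifold of complex dimension $n\ge n_1$ is simple and irreducible on $\C^n$, then it is one of
\begin{enumerate}[{\rm (i)}]
\item $\su(n)$, $\so(n)$ or $\syp(n/2)$;
\item $\su(m)$ acting on $\Lambda^2\C^m$ or on $S^2\C^m$;
\item $\su(m)$, $\so(m)$ or $\syp(m)$ acting on its own complexification.
\end{enumerate}
Conversely, each of these is the Bismut holonomy algebra of a compact balanced manifold, with the possible exception of $S^2\C^m$ for odd $m$.
\end{thrm}

\section{Nilmanifolds and heterotic supersymmetry}\label{appl}

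\noindent We first return to the setting of \cite{UV}, now in any dimension and for every invariant balanced metric.

\begin{cor}
Let $(J,g)$ be an invariant balanced Hermitian structure on a $2n$-dimensional nilmanifold $\Gamma\backslash G$, $n\ge2$. If ${\rm Hol}(\nabla)$ is irreducible, then it satisfies the conclusions of Theorems~\ref{berger} and~\ref{simple}. If its Lie algebra is semisimple with Casimir operator at most $1/4$, then $J$ is abelian and $G$ has step at most two.
\end{cor}

\begin{proof}
We have ${\rm Hol}(\nabla)\subset{\rm SU}(n)$ by \cite{FPS}, which gives the first assertion. For the second, Theorem~\ref{rigid} provides a nilpotent group of isometries of $(G,g)$ which acts simply transitively, has step at most two, and for which $J$ is invariant and abelian. A simply transitive nilpotent group of isometries is the nilradical of the isometry group \cite{Wi}. So this group is $G$ itself.
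\end{proof}

The gravitino and dilatino equations of the Strominger system make sense in every dimension $2n$. They require that the Bismut holonomy lie in ${\rm SU}(n)$ and that the Lee form be $2d\phi$, where $\phi$ is the dilaton \cite{Str}. Our results thus apply to every compact solution, whatever the gauge bundle and whichever connection is used in the anomaly cancellation condition.

\begin{cor}
Let $M$ be a compact connected solution of the gravitino and dilatino equations. If ${\rm Hol}(\nabla)$ is irreducible, then it satisfies the conclusions of Theorems~\ref{berger} and~\ref{simple}. If the holonomy algebra is semisimple, and either the dilaton is non-constant or $M$ is not aspherical, then the Casimir operator has an eigenvalue greater than $1/4$.
\end{cor}

\begin{proof}
The metric is conformally balanced, and the manifolds in Theorem~\ref{rigid} are balanced and aspherical.
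\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Andrada, R. Villacampa, Abelian balanced Hermitian structures on unimodular Lie algebras, \emph{Transform. Groups} {\bf 21} (2016), 903--927.

\bibitem{AVE} E.M. Andreev, E.B. Vinberg, A.G. Elashvili, Orbits of greatest dimension in semi-simple linear Lie groups, \emph{Funct. Anal. Appl.} {\bf 1} (1967), 257--261.

\bibitem{Aus} L. Auslander, Bieberbach's theorems on space groups and discrete uniform subgroups of Lie groups, \emph{Ann. of Math.} {\bf 71} (1960), 579--590.

\bibitem{BP} G. Barbaro, F. Pediconi, On Bismut--Ambrose--Singer manifolds, arXiv:2605.02485.

\bibitem{Bea} A. Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} {\bf 18} (1983), 755--782.

\bibitem{Ber} M. Berger, Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes, \emph{Bull. Soc. Math. France} {\bf 83} (1955), 279--330.

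\bibitem{Bis} J.-M. Bismut, A local index theorem for non-K\"ahler manifolds, \emph{Math. Ann.} {\bf 284} (1989), 681--699.

\bibitem{Bo} A. Borel, Compact Clifford-Klein forms of symmetric spaces, \emph{Topology} {\bf 2} (1963), 111--122.

\bibitem{BH} A. Borel, Harish-Chandra, Arithmetic subgroups of algebraic groups, \emph{Ann. of Math.} {\bf 75} (1962), 485--535.

\bibitem{CS} R. Cleyton, A. Swann, Einstein metrics via intrinsic or parallel torsion, \emph{Math. Z.} {\bf 247} (2004), 513--528.

\bibitem{FPS} A. Fino, M. Parton, S. Salamon, Families of strong KT structures in six dimensions, \emph{Comment. Math. Helv.} {\bf 79} (2004), 317--340.

\bibitem{Ga} A.S. Galaev, Irreducible complex skew-Berger algebras, \emph{Differential Geom. Appl.} {\bf 27} (2009), 743--754.

\bibitem{IP} S. Ivanov, G. Papadopoulos, Vanishing theorems and string backgrounds, \emph{Classical Quantum Gravity} {\bf 18} (2001), 1089--1110.

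\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vols. I and II, Interscience, 1963 and 1969.

\bibitem{Ko} B. Kostant, A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups, \emph{Duke Math. J.} {\bf 100} (1999), 447--501.

\bibitem{Lu} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} {\bf 4} (2001), 135--169.

\bibitem{Nagy} P.-A. Nagy, Skew-symmetric prolongations of Lie algebras and applications, \emph{J. Lie Theory} {\bf 23} (2013), 1--33.

\bibitem{Ni} L. Ni, Hermitian connections and holonomy with parallel torsions, arXiv:2611.28243.

\bibitem{OR} C. Olmos, S. Reggiani, The skew-torsion holonomy theorem and naturally reductive spaces, \emph{J. Reine Angew. Math.} {\bf 664} (2012), 29--53.

\bibitem{Ste} L. Stecker, Reducible holonomy in closed torsion geometries, arXiv:2602.01458.

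\bibitem{Str} A. Strominger, Superstrings with torsion, \emph{Nuclear Phys. B} {\bf 274} (1986), 253--284.

\bibitem{UV} L. Ugarte, R. Villacampa, Balanced Hermitian geometry on 6-dimensional nilmanifolds, \emph{Forum Math.} {\bf 27} (2015), 1025--1070; arXiv:1104.5524.

\bibitem{WYZ} Q. Wang, B. Yang, F. Zheng, On Bismut flat manifolds, \emph{Trans. Amer. Math. Soc.} {\bf 373} (2020), 5747--5772.

\bibitem{Wi} E.N. Wilson, Isometry groups on homogeneous nilmanifolds, \emph{Geom. Dedicata} {\bf 12} (1982), 337--346.

\end{thebibliography}

\end{document}
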